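\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\atm}{\mathrm{atm}}
\newcommand{\ocn}{\mathrm{ocn}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dt}{\partial_t}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}

\title[Hibler's Sea Ice Model for Large Data]{Global Strong Well-Posedness of Hibler's Sea Ice Model for Large Data}
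\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hibler's viscous-plastic sea ice model on the periodic square is shown to be globally strongly well-posed for data of arbitrary size. The momentum equation is taken in its customary form without advection, and it is fully coupled to the diffusive balance laws for the thickness and the compactness. The plastic stress need not be regularized, and rigid zones are allowed. The solution depends H\"older continuously on the data and on the regularization parameter, down to the value zero. The main step is an a priori bound for the thickness from above and below. If momentum advection is included, the result fails.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1979, Hibler \cite{Hib} proposed the model on which most large scale simulations of sea ice are still based. It couples a momentum equation with plastic stress to balance laws for the mean thickness $h$ and the compactness $a$, and these two quantities determine the mass and the strength of the ice. The stress depends only on the direction of the strain rate. It is therefore multivalued where the ice moves rigidly, and degenerate everywhere else.

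The rigorous analysis of the model started from regularized stresses. Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH} proved local strong well-posedness, and global well-posedness near constant equilibria, when the balance laws contain diffusion. Local results without diffusion are due to Liu, Thomas and Titi \cite{LTT} and to Brandt \cite{Bra}. Binz, Brandt and Hieber \cite{BBH} coupled the model of \cite{BDHH} to the primitive equations of the ocean and the atmosphere, and again obtained solutions for short times or small data. The primitive equations themselves are globally well-posed for large data by the theorem of Cao and Titi \cite{CT}. It is thus natural to ask whether such a theorem holds for sea ice, and whether the regularization can be removed.

The large data results in the literature concern the momentum equation without advection and with \emph{prescribed} mass and strength. Dingel and Disser \cite{DD} proved existence and uniqueness of weak solutions in the presence of cut-offs at small and large strain rates. Denk, Gmeineder and Hieber \cite{DGH} constructed solutions of bounded deformation for the unregularized stress. Schneider \cite{Sch} allowed for time-dependent and degenerate coefficients, obtained uniqueness for time-independent strength, and singled out the coupling with $h$ and $a$ as the main open problem. For the elastic-viscous-plastic model with Voigt regularization we refer to \cite{BLTT}, and for a one-dimensional plastic Burgers equation to \cite{LTT2}. Very recently, Kukavica and Lin \cite{KL} proved local well-posedness of the unregularized momentum equation with advection, for constant $h$ and $a$ and nowhere vanishing strain rate. Under the last condition, they also derived a local a priori estimate for the coupled system with diffusion.

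In this article, we prove global existence, uniqueness and stability of strong solutions to the \emph{fully coupled} system, for large data and with or without regularization of the stress. Wind, quadratic ocean drag, the Coriolis force, thermodynamics and the constraint $a\le1$ are included. As in \cite{Hib,BDHH,BBH}, the balance laws contain diffusion; without it, the unregularized system is linearly ill-posed in divergent flow \cite{Gra,KL}. As in \cite{HD,DD,DGH,Sch}, the advection of momentum is neglected. We show that the theorem is false if this term is kept. The ocean enters through Hibler's drag law, and not through the viscous coupling of \cite{BBH}.

Let us describe the approach. The central difficulty is to exclude that the ice tears open or piles up, that is, to bound $h$ and $1/h$. The energy estimate only yields a velocity $u\in\rL^\infty_t\rL^2_x$. In two dimensions, this is the critical space for a drift, and it does not suffice. Moreover, no maximum principle for $u$ is available, since the stress involves only the symmetric gradient. We pass beyond the critical scale in three steps. First, the stress per unit mass is bounded, so $|u|^2$ needs a fixed amount of time to concentrate, regardless of the length scale. Second, the momentum equation can be inserted into the time derivative of the equation for $h$. In the absence of concentration, this gives a bound for $\dt h$, and $h$ can be studied through an elliptic equation at each fixed time. Third, this elliptic equation yields a weighted estimate of $\nabla\log h$ which is \emph{linear} in the corresponding weighted norm of $u$. A Hardy inequality for the symmetric gradient then closes a Gronwall argument for $\int|x-x_0|^{-\beta}|u|^2$.

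Some comments on the origin of these tools are in order. The use of non-concentration at a critical scale goes back to Struwe \cite{Str}, and the elliptic estimate is a version of Widman's hole-filling \cite{Wid}. Our $\rH^1$-estimate uses the dissipation of the direction of the strain rate, which is also the basis of \cite{KL}. Uniqueness rests on Yudovich's method \cite{Yud}. To apply it, we write the difference of two stresses as a monotone part plus a scalar multiple of one of the stresses. Only the divergence of that stress is then needed, and this is controlled even in rigid zones.

The article is organized as follows. Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} presents the model and the main results. In Section~\ref{sec:energy}, we rewrite the system and derive energy estimates. The central Section~\ref{sec:thickness} contains the bounds for the thickness. Uniqueness and stability are shown in Section~\ref{sec:unique}, and the main theorems are proved in Section~\ref{sec:global}. Section~\ref{sec:advection} deals with advection.

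\section{Preliminaries}\label{sec:prelim}

All functions on $G=(0,1)\times(0,1)$ are periodic, and $|x-y|$ is the periodic distance. Discs $B_r(x)$ have radius $r\le1/4$. We write $\|\cdot\|_p$ for the norm of $\rL^p(G)$, and $\rL^r\rL^q$, $\rH^1\rL^2$, etc.\ for spaces of functions of $(t,x)$, where the first symbol refers to time. Unless indicated otherwise, $\int$ is the integral over $G$ and $\iint$ the integral over time and $G$.

The strain rate is $\eps=\eps(u)=\frac12(\nabla u+\nabla u^\top)$. Let $e>1$ be the axis ratio of Hibler's yield ellipse. For symmetric $2\times2$ matrices, we set
\[
\bS\alpha=\tfrac{2}{e^2}\alpha+\bigl(1-\tfrac1{e^2}\bigr)(\tr\alpha)\mathrm I,\qquad
\langle\alpha,\alpha'\rangle=\bS\alpha:\alpha',\qquad |\alpha|=\langle\alpha,\alpha\rangle^{1/2}.
\]
This defines a scalar product, and $|\eps|$ is the quantity $\triangle(\eps)$ of \cite{Hib,BBH}. The matrix $\iota=\mathrm I/2$ satisfies $\bS\iota=\mathrm I$, $|\iota|=1$ and $\tr\alpha=\langle\iota,\alpha\rangle\le|\alpha|$. We put $\Dv\Gamma=\dv(\bS\Gamma)$, so that $\int\Dv\Gamma\cdot v=-\int\langle\Gamma,\eps(v)\rangle$.

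We use the two-dimensional inequalities
\begin{equation}\label{eq:GN}
\|f\|_4^2\le C\|f\|_2\|f\|_{\rH^1},\quad
\|\nabla f\|_4^2\le C\|f\|_\infty\|\nabla^2f\|_2,\quad
\|f\|_p\le C\sqrt p\,\|f\|_{\rH^1},
\end{equation}
where $2\le p<\infty$. For $d>0$, $0<t\le T$, $j\le2$ and $1\le q\le p\le\infty$, the heat semigroup and its kernel $K_t$ satisfy
\begin{equation}\label{eq:heat}
|\nabla^jK_t(x)|\le Ct^{-1-\frac j2}\mre^{-|x|^2/(Ct)},\qquad
\|\nabla^j\mre^{td\Delta}f\|_p\le Ct^{-\frac j2-\frac1q+\frac1p}\|f\|_q .
\end{equation}
For $r,q\in(1,\infty)$, the solution of $\dt\varphi-d\Delta\varphi=F$, $\varphi(0)=0$, has maximal regularity:
\begin{equation}\label{eq:MR}
\|\dt\varphi\|_{\rL^r\rL^q}+\|\varphi\|_{\rL^r\rW^{2,q}}\le C_{r,q}\|F\|_{\rL^r\rL^q},
\end{equation}
uniformly on intervals of length at most $T$, see \cite{PS}. By Calder\'on--Zygmund theory, $C_{p,p}\le Cp$ for $p\ge2$, see \cite[Chapter~I]{Ste}.

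Finally, we recall the parabolic obstacle problem \cite{Bre}. For $F\in\rL^2\rL^2$ and $a_0\in\rH^1$ with $a_0\le1$, there are unique $a\in\rH^1\rL^2\cap\rL^2\rH^2$ and $\xi\in\rL^2\rL^2$ such that
\begin{equation}\label{eq:obstacle}
\dt a-d\Delta a=F-\xi,\quad a\le1,\quad\xi\ge0,\quad\xi(1-a)=0,\quad a(0)=a_0 .
\end{equation}
Since $\dt a$ and $\Delta a$ vanish almost everywhere on $\{a=1\}$, we have $|\xi|\le|F|$.

\section{Main Results for the Sea Ice System}\label{sec:main}

For constants $p^*,c>0$, the ice strength and the stress are
\[
P=p^*h\exp(-c(1-a)),\qquad \sigma=\frac P2\,\bS(n-\iota).
\]
In the unregularized case $\delta=0$, the symmetric matrix $n$ is subject to
\[
n=\eps/|\eps|\ \text{ where }\eps\ne0,\qquad |n|\le1\ \text{ where }\eps=0 .
\]
For $\delta>0$, we set $n=\eps/D_\delta(|\eps|)$. Here $D_\delta$ is, once and for all, either the regularization $D_\delta(s)=\sqrt{\delta+s^2}$ of \cite{BDHH,BBH} or Hibler's cut-off $D_\delta(s)=\max\{\sqrt\delta,s\}$. In all cases, the law says that $n\in\partial\Phi_\delta(\eps)$ for the convex function $\Phi_\delta(\alpha)=\int_0^{|\alpha|}s/D_\delta(s)\dd s$. Direct computation gives
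\begin{equation}\label{eq:law}
|n|\le1,\quad\langle n,\eps\rangle\ge|\eps|-\sqrt\delta,\quad
0\le\Phi_\delta(\eps)\le|\eps|,\quad|\Phi_\delta-\Phi_{\delta'}|\le|\sqrt\delta-\sqrt{\delta'}| .
\end{equation}

With the ice density $\rho>0$, the complete system on $(0,T)\times G$ reads
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\rho h\,\dt u&=\dv\sigma+\tau_\atm+\tau_\ocn-\rho h\,(c_{\mathrm{cor}}u^\perp+g\nabla H),\\
\dt h+\dv(hu)&=d_h\Delta h+S_h(h,a),\\
\dt a+\dv(au)&=d_a\Delta a+S_a(h,a)-\xi,\\
n\in\partial\Phi_\delta(\eps(u)),&\qquad 0\le a\le1,\qquad\xi\ge0,\qquad\xi(1-a)=0,\\
(u,h,a)(0)&=(u_0,h_0,a_0).
\end{aligned}
\right.
\end{equation}
Here $\tau_\atm$ is the wind stress, $c_{\mathrm{cor}}\in\R$ the Coriolis parameter, $g$ the gravity and $H$ the sea surface height. The ocean drag is
\[
\tau_\ocn=c_\ocn|U-u|\,R_\theta(U-u),
\]
where $U$ is the ocean current and $R_\theta$ the rotation by the turning angle $\theta$. The sink $\xi$ describes ridging. It enforces Hibler's constraint $a\le1$ and vanishes where $a<1$.

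\begin{asu}\label{ass}
\begin{enumerate}[(a)]
\item We have $d_h,d_a,c_\ocn>0$ and $\cos\theta>1/3$. The fields $\tau_\atm$, $U$ and $\nabla H$ belong to $\rL^\infty(0,T;\rW^{1,\infty})$ for every $T>0$.
\item The functions $S_h$ and $S_a$ are locally Lipschitz on $(0,\infty)\times[0,1]$. For some $C_S>0$, they satisfy $|S_h|\le C_S$, $S_h\ge-C_Sh$ and $S_a(h,0)\ge0$.
\item The initial data satisfy $u_0\in\rH^1(G)^2$, $h_0\in\rH^2(G)$, $a_0\in\rH^1(G)$, $\min h_0>0$ and $0\le a_0\le1$.
\end{enumerate}
\end{asu}

A \emph{strong solution} on $[0,T]$ is a triple
\[
(u,h,a)\in\E_T:=(\rH^1\rL^2\cap\rL^\infty\rH^1)^2\times(\rH^1\rL^2\cap\rL^2\rH^2)\times(\rH^1\rL^2\cap\rL^2\rH^2)
\]
such that $h>0$, $h$ and $1/h$ are bounded, and \eqref{eq:system} holds in the sense of distributions for some measurable $n$ and some $\xi\in\rL^2\rL^2$. In this case, $\sigma$ is bounded, $\dv\sigma\in\rL^2\rL^2$, and all equations hold almost everywhere.

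A constant is called \emph{admissible} if it depends only on $T$, on the parameters and the given functions of the model, and on an upper bound for
\[
\delta+\|u_0\|_{\rH^1}+\|h_0\|_{\rH^2}+\|1/h_0\|_\infty+\|a_0\|_{\rH^1}.
\]
Our first main result gives global existence and uniqueness.

\begin{thm}\label{thm:main}
Let $\delta\ge0$, and let Assumption~\ref{ass} hold. Then for every $T>0$, the system \eqref{eq:system} has exactly one strong solution $(u,h,a)$ on $[0,T]$. There is an admissible constant $C$ such that
\[
C^{-1}\le h\le C\qquad\text{and}\qquad\|(u,h,a)\|_{\E_T}\le C .
\]
\end{thm}

The second main result gives continuous dependence. It also shows that the regularized solutions converge to the plastic one at an algebraic rate on every bounded time interval.

\begin{thm}\label{thm:stability}
Let $(u,h,a)$ and $(u',h',a')$ be the solutions for two initial values as in Assumption~\ref{ass} and two parameters $\delta,\delta'\ge0$. There are constants $C,\gamma>0$, admissible with respect to a common bound for both sets of data, such that
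\[
\sup_{t\le T}\|(u-u',h-h',a-a')(t)\|_2
\le C\bigl(\|(u_0-u_0',h_0-h_0',a_0-a_0')\|_2+|\delta-\delta'|\bigr)^\gamma .
\]
\end{thm}

Neglecting the advection of momentum is essential.

\begin{prop}\label{prop:advection}
Let $\delta\ge0$ and $d_h,d_a,c_\ocn>0$. Let $\tau_\atm$, $U$, $\nabla H$, $c_{\mathrm{cor}}$, $\theta$, $S_h$ and $S_a$ vanish, and let $h_0>0$ and $a_0\in[0,1]$ be constant. If $\dt u$ is replaced by $\dt u+(u\cdot\nabla)u$ in \eqref{eq:system}, then there is a smooth $u_0$ for which existence or uniqueness of a strong solution on $[0,1]$ fails.
\end{prop}

\begin{rem}
(a) The usual turning angle $\theta=25^\circ$ satisfies Assumption~\ref{ass}(a).

(b) Hibler's thermodynamic terms, in the form used in \cite{BBH}, are
\[
S_h=af(h/a)+(1-a)f(0),\qquad
S_a=\frac{\max\{f(0),0\}}{h_\bullet}(1-a)+\frac a{2h}\min\{S_h,0\},
\]
with $h_\bullet>0$ and a growth rate $f\in\rC^1_b([0,\infty))$. They satisfy Assumption~\ref{ass}(b) if $f(0)\ge0$ and $sf'(s)$ is bounded, since $S_h\ge f(0)-\|f'\|_\infty h$. Some sign condition is needed: for $f\equiv-1$, all ice melts in finite time.

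(c) For $\delta=0$, the uniqueness of $(u,h,a)$ implies that of $\dv\sigma$, and that of $\sigma$ on $\{\eps\ne0\}$. The stress in rigid zones is not claimed to be unique.

(d) In \cite{BBH}, the atmosphere is not influenced by the ice, so its wind stress is covered whenever it has the regularity in Assumption~\ref{ass}(a). The large data problem for the two-way coupling with a viscous ocean is not settled here.
\end{rem}

\section{Rewriting the System and Energy Estimates}\label{sec:energy}

In this section and the next, $(u,h,a)$ is a strong solution on some interval $[0,T']$ with $T'\le T$. All constants are admissible. In particular, they depend neither on $T'$ nor on the solution. We abbreviate $d=d_h$.

\subsection{A new formulation}
We set $\ell=\log h$ and
\begin{gather*}
\kappa(a)=\frac{p^*}{2\rho}\exp(-c(1-a)),\qquad\Gamma=\kappa(a)(n-\iota),\qquad\Sigma=h\Gamma,\\
\tau(u)=\rho^{-1}(\tau_\atm+\tau_\ocn),\qquad b(u)=-c_{\mathrm{cor}}u^\perp-g\nabla H .
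\end{gather*}
Then $\kappa(a)\ge\kappa_0:=\kappa(0)>0$ and $|\Gamma|\le2\kappa(1)$. The momentum equation takes the two equivalent forms
\begin{align}
h\,\dt u&=\Dv\Sigma+\tau(u)+hb(u),\label{eq:mom1}\\
\dt u&=\Dv\Gamma+(\bS\Gamma)\nabla\ell+\tau(u)/h+b(u),\label{eq:mom2}
\end{align}
and the equation for the thickness becomes
\begin{equation}\label{eq:ell}
\dt\ell+u\cdot\nabla\ell+\dv u=d\Delta\ell+d|\nabla\ell|^2+S_h/h .
\end{equation}

The Jacobian $J$ of $w\mapsto|w|R_\theta w$ satisfies, with $\nu=w/|w|$,
\[
Jv\cdot v=|w|\bigl(\cos\theta\,|v|^2+(\nu\cdot v)(R_\theta\nu\cdot v)\bigr)\ge\tfrac12(3\cos\theta-1)|w||v|^2 .
\]
Hence there is $c_0>0$ such that
\begin{equation}\label{eq:drag}
\begin{gathered}
|\tau(u)|\le C(1+|u|^2),\qquad\tau(u)\cdot u\le C-c_0|u|^3,\\
(\tau(u)-\tau(u'))\cdot(u-u')\le0,\\
\nabla[\tau(u)]:\nabla u\le-c_0|u||\nabla u|^2+C(1+|u|^2+|\nabla u|^2).
\end{gathered}
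\end{equation}

A central role is played by the divergence of the mass flux,
\[
\zeta:=\dv(d\nabla h-hu)=\dt h-S_h\in\rL^2\rL^2,\qquad\zeta_0:=\dv(d\nabla h_0-h_0u_0)\in\rL^2 .
\]
For smooth $\varphi$ with $\varphi(T')=0$, we differentiate $\int\zeta\varphi=\int(dh\Delta\varphi+hu\cdot\nabla\varphi)$ in time. Inserting $\dt h=\zeta+S_h$ and \eqref{eq:mom1}, we obtain
\begin{multline}\label{eq:zeta}
-\iint\zeta\,(\dt\varphi+d\Delta\varphi+u\cdot\nabla\varphi)\\
=\int\zeta_0\varphi(0)+\iint\Bigl(dS_h\Delta\varphi-\langle\Sigma,\nabla^2\varphi\rangle+\bigl(S_hu+\tau(u)+hb(u)\bigr)\cdot\nabla\varphi\Bigr).
\end{multline}
By density, this remains true for $\varphi\in\rW^{1,4}\rL^4\cap\rL^4\rW^{2,4}$ with $\varphi(T')=0$.

\subsection{Energy estimates}

\begin{lem}\label{lem:weighted}
Let $\omega=\omega(x)$ be a nonnegative Lipschitz function, or let $\omega=|x-x_0|^{-\beta}$ with $0<\beta\le1/4$. Then, with $C$ independent of $\omega$,
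\begin{multline*}
\frac12\frac{\mathrm d}{\mathrm dt}\int\omega|u|^2+\kappa_0\int\omega|\eps|+c_0\int\omega\frac{|u|^3}h\\
\le C\int|\nabla\omega||u|+C\int\omega\Bigl(|\nabla\ell||u|+|u|+1+\frac1h\Bigr).
\end{multline*}
\end{lem}

\begin{proof}
Let $\omega$ be Lipschitz, and test \eqref{eq:mom2} with $\omega u$. By \eqref{eq:law} and $|\eps|-\tr\eps\ge0$,
\[
\langle\Gamma,\eps\rangle\ge\kappa_0(|\eps|-\dv u)-\kappa(1)\sqrt\delta .
\]
Since $\int\omega\dv u=-\int\nabla\omega\cdot u$, the claim follows from the boundedness of $\Gamma$, from \eqref{eq:drag} and from $b(u)\cdot u\le C|u|$. For the singular weight, we apply the time-integrated inequality to $\min\{\omega,N\}$ and let $N\to\infty$. This is possible because $\omega\in\rL^4$, $\nabla\omega\in\rL^{4/3}$, and $u\in\rL^\infty\rL^p$ for all $p<\infty$.
\end{proof}

\begin{lem}\label{lem:basic}
We have
\[
\sup_{t\le T'}\int\Bigl(|u|^2+\frac1h\Bigr)+\iint\Bigl(|\nabla\ell|^2+\frac{|u|^3}h+\frac1{h^2}\Bigr)\le C,
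\]
where $C$ depends on $u_0$ only through a bound for $\|u_0\|_2$.
\end{lem}

\begin{proof}
By \eqref{eq:ell} and Assumption~\ref{ass}(b),
\[
\frac{\mathrm d}{\mathrm dt}\int(h-\ell)+d\int|\nabla\ell|^2\le\int u\cdot\nabla\ell+C .
\]
Testing the equation for $h$ with $-h^{-2}$, we get
\[
\frac{\mathrm d}{\mathrm dt}\int\frac1h+2d\int\frac{|\nabla\ell|^2}h
\le\int\frac{2u\cdot\nabla\ell+C}h
\le d\int\frac{|\nabla\ell|^2}h+\frac{c_0}2\int\frac{|u|^3}h+C\int\frac1h .
\]
We add both estimates to Lemma~\ref{lem:weighted} with $\omega=1$ and use Young's inequality. Since $h-\ell>0$, Gronwall's lemma applies to $\int(\frac12|u|^2+h-\ell+1/h)$. This bounds all terms in the assertion except the last one, and it bounds $h^{-1/2}$ in $\rL^\infty\rL^2\cap\rL^2\rH^1$. By \eqref{eq:GN}, the function $h^{-1/2}$ is then bounded in $\rL^4\rL^4$.
\end{proof}

\section{A Priori Bounds for the Ice Thickness}\label{sec:thickness}

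This section is devoted to the following result.

\begin{prop}\label{prop:thickness}
There is an admissible constant $M$ such that every strong solution on $[0,T']$, $T'\le T$, satisfies $M^{-1}\le h\le M$.
\end{prop}

\subsection{The mass flux in the absence of concentration}

\begin{lem}\label{lem:flux}
There is $\eta>0$, depending only on $d$ and $T$, with the following property. If for some $R\in(0,1/8]$ we have
\begin{equation}\label{eq:small}
\|u(t)\|_{\rL^2(B_R(x))}\le\eta\qquad\text{for all }t\le T',\ x\in G,
\end{equation}
then $\|\zeta/h\|_{\rL^1\rL^{6/5}}\le C_R$, where $C_R$ is admissible apart from its dependence on $R$.
\end{lem}

\begin{proof}
We argue by duality. For smooth $F$, consider
\[
-\dt\varphi-d\Delta\varphi-u\cdot\nabla\varphi=F,\qquad\varphi(T')=0 .
\]
As $u\in\rL^\infty\rL^8$, the drift is a lower order perturbation, and there is a solution $\varphi\in\rW^{1,4}\rL^4\cap\rL^4\rW^{2,4}$. Let $(r,q)=(8/7,8/7)$ or $(r,q)=(2,3/2)$. We cover $G$ by discs of radius $R$ with bounded overlap. On each of them, we use \eqref{eq:small} and the embedding $\rW^{1,q}\hookrightarrow\rL^{2q/(2-q)}$. Summation and interpolation give
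\[
\|u\cdot\nabla\varphi\|_q\le C_q\eta\bigl(\|\nabla^2\varphi\|_q+R^{-1}\|\nabla\varphi\|_q\bigr)
\le2C_q\eta\|\nabla^2\varphi\|_q+C_R\|\varphi\|_q .
\]
We fix $\eta$ so small that for both pairs $(r,q)$, the first term can be absorbed in \eqref{eq:MR}, applied backward in time on $(t,T')$. Since $\|\varphi(t)\|_q\le\int_t^{T'}\|\dt\varphi\|_q$, Gronwall's lemma yields
\begin{equation}\label{eq:dual}
\|\dt\varphi\|_{\rL^r\rL^q}+\|\varphi\|_{\rL^r\rW^{2,q}}\le C_R\|F\|_{\rL^r\rL^q}.
\end{equation}

The equation for $h$ gives $\iint hF=\int h_0\varphi(0)+\iint S_h\varphi$. By \eqref{eq:dual} for the first pair, $\|h\|_{\rL^8\rL^8}\le C_R$. Next, H\"older's inequality shows that
\[
\int|u|^{12/5}\le\Bigl(\int\frac{|u|^3}h\Bigr)^{8/15}\Bigl(\int|u|^2\Bigr)^{2/5}\Bigl(\int h^8\Bigr)^{1/15}.
\]
Hence $\||u|^2\|_{6/5}^2\le C\int(|u|^3/h+h^8)$. Together with $\|hu\|_{6/5}\le\|h\|_3\|u\|_2$ and Lemma~\ref{lem:basic}, this implies
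\[
\|\Sigma\|_{\rL^2\rL^3}+\|S_hu+\tau(u)+hb(u)\|_{\rL^2\rL^{6/5}}\le C_R .
\]
We now use \eqref{eq:dual} for the second pair. We have $\|\nabla\varphi\|_6\le C\|\varphi\|_{\rW^{2,3/2}}$ and $\|\varphi(0)\|_2^2\le2\|\varphi\|_{\rL^2\rL^3}\|\dt\varphi\|_{\rL^2\rL^{3/2}}$. Therefore \eqref{eq:zeta} gives $|\iint\zeta F|\le C_R\|F\|_{\rL^2\rL^{3/2}}$, that is, $\|\zeta\|_{\rL^2\rL^3}\le C_R$. The claim follows since $1/h$ is bounded in $\rL^2\rL^2$.
\end{proof}

\subsection{The stationary problem}
The point of the next lemma is that its constant depends neither on bounds for $h$ nor on the size of $u$.

\begin{lem}\label{lem:elliptic}
There is $\beta_0=\beta_0(d)\in(0,1/4]$ with the following property. Let $h\in\rH^2$ be positive, let $u\in\rH^1$, and put $\ell=\log h$ and $z=h^{-1}\dv(d\nabla h-hu)$. Then for $x_0\in G$, $0<\beta\le\beta_0$ and $\omega=|x-x_0|^{-\beta}$,
\[
\int\omega|\nabla\ell|^2\le C(d,\beta)\Bigl(\int\omega|u|^2+\|\nabla\ell\|_2^2+\|z\|_{6/5}\Bigr).
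\]
\end{lem}

\begin{proof}
All discs are centered at $x_0$. Put $E(r)=\int_{B_r}|\nabla\ell|^2$. For $r\le1/8$, let $A=B_{2r}\setminus B_r$ and
\[
E_A=E(2r)-E(r),\qquad Q=\int_{B_{2r}}|u|^2+r^{1/3}\|z\|_{6/5}.
\]
We claim that, with a constant depending only on $d$,
\begin{equation}\label{eq:hole}
E(r)\le C(E_A+Q).
\end{equation}

The field $j=d\nabla\ell-u$ satisfies $\dv j+j\cdot\nabla\ell=z$. Let $0\le\chi\le1$ be supported in $B_{2r}$, with $\chi=1$ on $B_r$ and $|\nabla\chi|\le2/r$. Let $\ell_A$ be the mean of $\ell$ over $A$. Both functions $\psi=1$ and $\psi=1-\mre^{\ell-\ell_A}$ satisfy $\psi\nabla\ell-\nabla\psi=\nabla\ell$. In both cases, testing with $\chi\psi$ thus gives
\[
\int\chi\,j\cdot\nabla\ell=\int\chi\psi z+\int\psi\,\nabla\chi\cdot j .
\]
Since $j\cdot\nabla\ell\ge\frac d2|\nabla\ell|^2-\frac1{2d}|u|^2$, it follows that
\begin{equation}\label{eq:cacc}
E(r)\le CQ+C\|\psi\|_{\rL^6(B_{2r})}\|z\|_{6/5}+Cr^{-1}\|\psi\|_{\rL^2(A)}(E_A+Q)^{1/2}.
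\end{equation}

The choice $\psi=1$ gives $E(r)\le C_1(1+E_A+Q)$. If $E(2r)\ge2C_1+1$, then $E_A\ge1$ or $E(r)\ge2C_1$, and \eqref{eq:hole} follows in either case.

If $E(2r)<2C_1+1$, we take $\psi=1-\mre^{\ell-\ell_A}$. The Dirichlet integral is scale invariant, so Trudinger's inequality \cite{Tru} on $B_{2r}$ and the Sobolev--Poincar\'e inequality on $A$ yield
\[
\int_{B_{2r}}\mre^{6|\ell-\ell_A|}\le Cr^2,\qquad\int_A|\ell-\ell_A|^4\le Cr^2E_A^2 .
\]
As $|\psi|\le\min\{1,|\ell-\ell_A|\}\,\mre^{|\ell-\ell_A|}$, we obtain $\|\psi\|_{\rL^6(B_{2r})}\le Cr^{1/3}$ and $\|\psi\|_{\rL^2(A)}\le CrE_A^{1/2}$. Now \eqref{eq:cacc} implies \eqref{eq:hole}.

Adding $CE(r)$ to both sides of \eqref{eq:hole}, we find $E(r)\le\lambda E(2r)+Q$ with $\lambda=C/(C+1)<1$. Choose $\beta_0\le1/4$ such that $2^{\beta_0}\lambda<1$. We multiply by $r^{-\beta}$ and sum over $r=2^{-k}$, $k\ge3$. The sums are finite because $\nabla\ell,u\in\rL^4$. After absorption,
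\[
\sum_{k\ge2}2^{k\beta}E(2^{-k})\le C\Bigl(\|\nabla\ell\|_2^2+\sum_{k\ge2}2^{k\beta}\int_{B_{2^{-k}}}|u|^2+\|z\|_{6/5}\Bigr).
\]
It remains to note that $1+\sum_{k\ge2}2^{k\beta}\mathbf 1_{B_{2^{-k}}}$ is comparable to $\omega$.
\end{proof}

\subsection{A Hardy inequality for the strain rate}

\begin{lem}\label{lem:hardy}
There is $C$ such that for all $\beta\in[0,1/4]$, $x_0\in G$ and $u\in\rH^1(G)^2$,
\[
\int|x-x_0|^{-1-\beta}|u|\le C\int|x-x_0|^{-\beta}|\eps(u)|+C\|u\|_1 .
\]
\end{lem}

\begin{proof}
Let $v\in\rC_c^\infty(\R^2)^2$. For every unit vector $\nu$,
\[
v(x)\cdot\nu=-\int_0^\infty\nu\cdot\eps(v)(x+s\nu)\,\nu\dd s .
\]
We integrate the modulus over the half circle $\nu\cdot x\ge0$, on which $|x+s\nu|\ge|x|$. This gives
\[
|v(x)|\le C\int_{|y|\ge|x|}\frac{|\eps(v)(y)|}{|x-y|}\dd y .
\]
By scaling, $\int_{|x|\le|y|}|x|^{-1-\beta}|x-y|^{-1}\dd x\le C|y|^{-\beta}$, uniformly in $\beta\in[0,1/4]$. Fubini's theorem yields $\int_{\R^2}|x|^{-1-\beta}|v|\le C\int_{\R^2}|x|^{-\beta}|\eps(v)|$. By translation and density, we may apply this to $v=\chi u$, where $\chi$ is a cut-off function supported in $B_{1/4}(x_0)$ and equal to one on $B_{1/8}(x_0)$.
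\end{proof}

\subsection{Passing beyond the critical scale}
For $\omega=|x-x_0|^{-\beta}$, we have $|\nabla\omega|\le\beta|x-x_0|^{-1-\beta}$. By Lemma~\ref{lem:hardy}, we can therefore fix $\beta\in(0,\beta_0]$ so small that the term $C\int|\nabla\omega||u|$ in Lemma~\ref{lem:weighted} is at most $\kappa_0\int\omega|\eps|+C\|u\|_1$. For this $\beta$, we define
\[
\mathcal M(t)=\sup_{s\le t}\,\sup_{x_0\in G}\int|x-x_0|^{-\beta}|u(s,x)|^2\dd x .
\]

\begin{lem}\label{lem:morrey}
There is an admissible constant $C$ such that $\mathcal M(T')\le C$.
\end{lem}

\begin{proof}
Let $\omega=|x-x_0|^{-\beta}$. We combine Lemma~\ref{lem:weighted} with Lemma~\ref{lem:elliptic}, applied at almost every time with $z=\zeta/h$. By the choice of $\beta$,
\begin{equation}\label{eq:gronwall}
\frac{\mathrm d}{\mathrm dt}\int\omega|u|^2\le C\int\omega|u|^2+C\bigl(1+\|\nabla\ell\|_2^2+\|1/h\|_2+\|\zeta/h\|_{6/5}\bigr).
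\end{equation}

Next, let $0\le\chi\le1$ be supported in $B_{2R}(x_0)$, with $\chi=1$ on $B_R(x_0)$ and $|\nabla\chi|\le2/R$. Then $\|\nabla\chi\|_2$ is bounded independently of $R$. Lemma~\ref{lem:weighted} with weight $\chi$ and Lemma~\ref{lem:basic} give, for $t_0\le t\le T'$,
\begin{equation}\label{eq:noconc}
\begin{aligned}
\int_{B_R(x_0)}|u(t)|^2&\le\int_{B_{2R}(x_0)}|u(t_0)|^2+C\int_{t_0}^t(1+\|\nabla\ell\|_2)\dd s\\
&\le(2R)^\beta\mathcal M(t_0)+C_2(t-t_0)^{1/2}.
\end{aligned}
\end{equation}
Here $C_2$ is independent of $R$ and $t_0$. Define $t_*$ by $C_2t_*^{1/2}=\eta^2/2$, with $\eta$ from Lemma~\ref{lem:flux}.

Suppose that $\mathcal M(t_0)\le K$ with an admissible constant $K$. This holds for $t_0=0$, since $\mathcal M(0)\le C\|u_0\|_4^2$. Choose $R=R(K,\eta,\beta)\le1/8$ with $(2R)^\beta K\le\eta^2/2$, and let $t_1=\min\{t_0+t_*,T'\}$. Then \eqref{eq:small} holds on $[0,t_0]$ by the definition of $\mathcal M$, and on $[t_0,t_1]$ by \eqref{eq:noconc}. We apply Lemma~\ref{lem:flux} on $[0,t_1]$. Together with Lemma~\ref{lem:basic}, it bounds the last bracket in \eqref{eq:gronwall} in $\rL^1(0,t_1)$. Gronwall's lemma gives an admissible bound for $\mathcal M(t_1)$. Since $t_*$ does not depend on $K$, we reach $T'$ in at most $1+T/t_*$ steps.
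\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thickness}]
From \eqref{eq:heat}, Lemma~\ref{lem:morrey} and the Cauchy--Schwarz inequality, we get
\[
\bigl\|K_t*|u(s)|^2\bigr\|_\infty\le Ct^{-1+\beta/2},\qquad
\bigl\||\nabla K_t|*|u(s)|\bigr\|_\infty\le Ct^{-1+\beta/4}.
\]
Duhamel's formula for $h$ gives
\[
\|h(t)\|_\infty\le C+C\int_0^t(t-s)^{-1+\beta/4}\|h(s)\|_\infty\dd s,
\]
and the singular Gronwall lemma yields the upper bound. By \eqref{eq:ell},
\[
(\dt-d\Delta)(-\ell)\le\dv u+\frac{|u|^2}{4d}+C_S .
\]
Since $K_t\ge0$, Duhamel's formula and the two kernel estimates show that $-\ell\le C$.
\end{proof}

\section{Uniqueness and Continuous Dependence}\label{sec:unique}

In this section, constants may also depend on the $\E_T$-norms of the solutions under consideration and on the upper and lower bounds of their thicknesses. They do not depend on the exponent $p$.

\begin{lem}\label{lem:yudovich}
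Every strong solution on $[0,T]$ satisfies $\int_I\|\dt h\|_p\dd t\le Cp|I|^{1/2}$ for all $p\in[8,\infty)$ and all intervals $I\subset[0,T]$.
\end{lem}

\begin{proof}
By \eqref{eq:zeta}, the function $\zeta$ solves a heat equation. Thus $\zeta=\zeta_1+\zeta_2+\zeta_3$, where $\zeta_1=\mre^{td\Delta}\zeta_0$ and
\begin{align*}
\zeta_2&=\dv\dv\int_0^t\mre^{(t-s)d\Delta}(dS_h\mathrm I-\bS\Sigma)\dd s,\\
\zeta_3&=-\dv\int_0^t\mre^{(t-s)d\Delta}F\dd s,\qquad F=u\,\dt h+\tau(u)+hb(u).
\end{align*}
By \eqref{eq:heat}, $\|\zeta_1\|_\infty\le Ct^{-1/2}$ and $\|\zeta_1\|_8\le Ct^{-3/8}$. Since $S_h$ and $\Sigma$ are bounded, \eqref{eq:MR} gives $\|\zeta_2\|_{\rL^p\rL^p}\le Cp$.

Recall that $u\in\rL^\infty\rL^q$ for all $q<\infty$. As $\dt h\in\rL^2\rL^2$, we have $F\in\rL^2\rL^{7/4}$. Then \eqref{eq:heat} and Young's convolution inequality give $\zeta_3\in\rL^2\rL^8$, because $\frac12+\frac47-\frac18<1$. Hence $\dt h=\zeta+S_h\in\rL^2\rL^8$ and $F\in\rL^2\rL^4$. The same argument now gives $\zeta_3\in\rL^2\rL^\infty$. The claim follows from H\"older's inequality in time.
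\end{proof}

\begin{prop}\label{prop:stability}
Any two strong solutions on $[0,T]$ satisfy the estimate of Theorem~\ref{thm:stability}, with constants $C$ and $\gamma$ as described at the beginning of this section. In particular, strong solutions are unique.
\end{prop}

\begin{proof}
Let $w=u-u'$, $k=(h-h',a-a')$ and $\mu=|\sqrt\delta-\sqrt{\delta'}|$. The difference of the stresses is
\[
\Sigma-\Sigma'=h\kappa(a)(n-n')+\varrho\,\Sigma',\qquad\varrho=\frac{h\kappa(a)}{h'\kappa(a')}-1 .
\]
The subgradient inequalities for $\Phi_\delta$ and $\Phi_{\delta'}$, together with \eqref{eq:law}, give $\langle n-n',\eps(w)\rangle\ge-2\mu$. For the second part, we use
\[
\Dv(\varrho\Sigma')=\varrho\Dv\Sigma'+(\bS\Sigma')\nabla\varrho .
\]
The function
\[
N=1+|\Dv\Sigma'|+|\dt u'|+|u'|+|\nabla h|+|\nabla h'|+|\nabla a|+|\nabla a'|
\]
belongs to $\rL^2\rL^2$, and we have $|\varrho|\le C|k|$ and $|\nabla\varrho|\le C|\nabla k|+CN|k|$. Subtracting the two equations \eqref{eq:mom1}, we get
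\[
h\,\dt w=\Dv(\Sigma-\Sigma')+\tau(u)-\tau(u')-c_{\mathrm{cor}}hw^\perp+(h-h')\bigl(b(u')-\dt u'\bigr).
\]
We test with $w$ and use the monotonicity in \eqref{eq:drag} to obtain
\begin{equation}\label{eq:w}
\frac{\mathrm d}{\mathrm dt}\int h|w|^2\le\int|\dt h||w|^2+C\int N|k||w|+C\|\nabla k\|_2\|w\|_2+C\mu .
\end{equation}

In the balance laws, we write $hu-h'u'=(h-h')u+h'w$, and likewise for $a$. We have $(\xi-\xi')(a-a')\ge0$, and $\||k||u|\|_2^2\le C\|k\|_2\|k\|_{\rH^1}$ by \eqref{eq:GN}. Hence, with $d_*=\min\{d_h,d_a\}$,
\begin{equation}\label{eq:k}
\frac{\mathrm d}{\mathrm dt}\|k\|_2^2+d_*\|k\|_{\rH^1}^2\le C\bigl(\|k\|_2^2+\|w\|_2^2\bigr).
\end{equation}

Let $y=\int h|w|^2+\|k\|_2^2$, which is a bounded function. For $p\ge8$ and $q=2p/(p-2)$, interpolation gives $\|w\|_q^2\le\|w\|_2^{2-8/p}\|w\|_4^{8/p}\le Cy^{1-4/p}$. By H\"older's inequality and \eqref{eq:GN},
\begin{align*}
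\int|\dt h||w|^2&\le C\|\dt h\|_p\,y^{1-4/p},\\
C\int N|k||w|&\le C\|N\|_2\|k\|_p\|w\|_q\le\frac{d_*}2\|k\|_{\rH^1}^2+Cp\|N\|_2^2\,y^{1-4/p}.
\end{align*}
Adding \eqref{eq:w} and \eqref{eq:k} and using $\|N\|_2\ge1$, we arrive at
\[
\frac{\mathrm dy}{\mathrm dt}\le C\bigl(\|\dt h\|_p+p\|N\|_2^2\bigr)y^{1-4/p}+C\mu .
\]
Let $I=[t_0,t_1]$, and let $\epsilon>y(t_0)+CT\mu$. Integration and Lemma~\ref{lem:yudovich} yield
\[
\sup_Iy^{4/p}\le\epsilon^{4/p}+C\Bigl(|I|^{1/2}+\int_I\|N\|_2^2\dd t\Bigr).
\]
We split $[0,T]$ into $m$ intervals on each of which the last term is at most $1/4$. The number $m$ is controlled by the norms of the solutions. If $\epsilon\le1/16$, we choose $p\ge8$ with $\epsilon^{4/p}=1/4$ and obtain $\sup_Iy\le2^{-p/4}=\epsilon^{1/2}$. If $\epsilon>1/16$, then $\sup_Iy\le C\epsilon^{1/2}$ holds trivially. Iteration over the intervals gives
\[
\sup_{[0,T]}y\le C\bigl(y(0)+\mu\bigr)^{2^{-m}} .
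\]
Since $\mu\le|\delta-\delta'|^{1/2}$, the proof is complete.
\end{proof}

\section{Global Well-Posedness}\label{sec:global}

Fix $T>0$ and the constant $M$ from Proposition~\ref{prop:thickness}. We may assume that $M^{-1}\le h_0\le M$. In this section, all constants are admissible again.

\subsection{The approximate problem}
Let $\Pi_N$ be the orthogonal projection onto the space $X_N$ of trigonometric vector fields of degree at most $N$, and let $\delta_N=\delta+1/N$. We keep the equations for $h$ and $a$, and we replace \eqref{eq:mom2} by
\begin{equation}\label{eq:galerkin}
\dt u=\Pi_N\bigl[\Dv\Gamma+(\bS\Gamma)\nabla h/h+\tau(u)/h+b(u)\bigr],\qquad u(0)=\Pi_Nu_0,
\end{equation}
where $n=\eps/D_{\delta_N}(|\eps|)$.

To solve this problem, we truncate $h$ to $[(2M)^{-1},2M]$ and $a$ to $[0,1]$ in the functions $1/h$, $\kappa$, $S_h$ and $S_a$, which makes these functions globally Lipschitz. The contraction principle in $\rC([0,t];X_N)\times(\rC([0,t];\rL^2)\cap\rL^2\rH^1)^2$, based on the $\rL^2$-estimates for differences of solutions of the heat equation and of \eqref{eq:obstacle}, gives a local solution. It continues as long as $\|u\|_2$ stays bounded. Testing with $\min\{a,0\}$ shows that $a\ge0$. We have $h,a\in\rH^1\rL^2\cap\rL^2\rH^2$. Since $u$ is smooth in $x$, the function $h$ is continuous and lies in $\rL^\infty\rW^{1,4}$.

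Let $[0,T_N]\subset[0,T]$ be the largest interval on which the solution exists and satisfies $(2M)^{-1}\le h\le2M$. The truncations are inactive there. The proof of Lemma~\ref{lem:basic} tests the momentum equation only with $u$, so it applies to \eqref{eq:galerkin} and gives
\begin{equation}\label{eq:L2}
\sup_{t\le T_N}\|u\|_2+\int_0^{T_N}\|u\|_3^3\dd t\le C .
\end{equation}
Consequently, either $T_N=T$, or $h(T_N)$ attains one of the values $(2M)^{-1}$ and $2M$.

\subsection{Uniform estimates}

\begin{lem}\label{lem:uniform}
On $[0,T_N]$, we have $\|(u,h,a)\|_{\E_{T_N}}+\|\nabla h\|_{\rL^\infty\rL^4}+\|\xi\|_{\rL^2\rL^2}\le C$, with $C$ independent of $N$.
\end{lem}

\begin{proof}
Put $Y(t)=1+\sup_{s\le t}\|\nabla u(s)\|_2$ and $W=1+\|\nabla^2h\|_2+\|\nabla^2a\|_2$. By \eqref{eq:GN} and \eqref{eq:L2},
\[
\|u\|_4^2\le CY,\qquad\|\nabla h\|_4^2+\|\nabla a\|_4^2\le CW .
\]

\emph{Step 1: Thickness and compactness.} We have $\|\dv(hu)\|_2^2+\|\dv(au)\|_2^2\le C(Y^2+YW)$. Maximal $\rL^2$-regularity, the bound for $\xi$ after \eqref{eq:obstacle} and absorption yield
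\begin{equation}\label{eq:W}
\int_0^t\bigl(W^2+\|\dt h\|_2^2+\|\dt a\|_2^2+\|\xi\|_2^2\bigr)\dd s\le C+C\int_0^tY^2\dd s .
\end{equation}
Let $B(t)=\sup_{s\le t}\|\nabla h(s)\|_4$. For $hu$ evaluated at any time up to $t$, \eqref{eq:heat} gives
\[
\|\nabla\mre^{sd\Delta}\dv(hu)\|_4\le C\min\bigl\{s^{-5/4},\ s^{-3/4}\bigl(Y(t)+Y(t)^{1/2}B(t)\bigr)\bigr\}.
\]
Since $\int_0^\infty\min\{s^{-5/4},Ks^{-3/4}\}\dd s=8\sqrt K$, Duhamel's formula implies $B^2\le C(Y+Y^{1/2}B)$. Thus
\begin{equation}\label{eq:B}
\|\nabla h(t)\|_4^2\le CY(t).
\end{equation}

\emph{Step 2: The stress.} We test \eqref{eq:galerkin} with $-\Delta u\in X_N$. With summation over $i$, the two stress terms contribute
\begin{equation}\label{eq:stress}
-\int\kappa\langle\partial_in,\partial_i\eps\rangle-\int\partial_i\kappa\,\langle n-\iota,\partial_i\eps\rangle-\int\kappa\,\bigl(\bS(n-\iota)\bigr)\nabla\ell\cdot\Delta u,
\end{equation}
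where $\kappa=\kappa(a)$. Write $\eps=Dn$ with $D=D_{\delta_N}(|\eps|)\ge|\eps|$. Both $D$ and $|n|^2$ are Lipschitz in $x$, and both are nondecreasing functions of $|\eps|$. Therefore, almost everywhere,
\[
\langle\partial_in,\partial_i\eps\rangle=D|\nabla n|^2+\tfrac12\nabla D\cdot\nabla|n|^2\ge|\eps||\nabla n|^2 .
\]
Since $\Delta u=2\dv\eps-\nabla\tr\eps$, the last two integrands in \eqref{eq:stress} are trilinear expressions with constant coefficients in $n-\iota$, $Z:=(\nabla\kappa,\kappa\nabla\ell)$ and $\nabla\eps$. After one integration by parts, their integrals are bounded by
\[
C\int|\eps|\bigl(|\nabla n||Z|+|\nabla Z|\bigr)\le\kappa_0\int|\eps||\nabla n|^2+C\int|\eps|\bigl(|Z|^2+|\nabla Z|\bigr).
\]
As $\|Z\|_4^2+\|\nabla Z\|_2\le CW$, the expression \eqref{eq:stress} is at most $CYW$.

\emph{Step 3: The forces.} The term $b(u)$ contributes at most $CY^2$. Let $\mathcal D=\int|u||\nabla u|^2$ and $c_1=c_0/(2M)$. By \eqref{eq:drag} and \eqref{eq:B},
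\begin{align*}
\int\nabla\bigl[\tau(u)/h\bigr]:\nabla u&\le-c_1\mathcal D+CY^2+C\int|u|^2|\nabla h||\nabla u|\\
&\le-\frac{c_1}2\mathcal D+CY^2+C\int|u|^3|\nabla h|^2 .
\end{align*}
We apply \eqref{eq:GN} to $|u|^{3/2}$ and use \eqref{eq:B} once more:
\[
C\int|u|^3|\nabla h|^2\le C\|u\|_3^{3/2}\bigl(\|u\|_3^3+\mathcal D\bigr)^{1/2}Y\le\frac{c_1}2\mathcal D+C\|u\|_3^3Y^2 .
\]
Altogether, $\frac{\mathrm d}{\mathrm dt}\|\nabla u\|_2^2\le CYW+C(1+\|u\|_3^3)Y^2$. With \eqref{eq:W}, this gives
\[
Y(t)^2\le C+C\int_0^t\bigl(1+\|u\|_3^3\bigr)Y^2\dd s .
\]
By \eqref{eq:L2} and Gronwall's lemma, $Y\le C$. In view of \eqref{eq:W} and \eqref{eq:B}, only $\dt u$ remains to be estimated.

\emph{Step 4: The time derivative.} Let $\Psi=\Phi_{\delta_N}(\eps)-\tr\eps$, so that $|\Psi|\le2|\eps|$ and $\dt\Psi=\langle n-\iota,\dt\eps\rangle$. Testing \eqref{eq:galerkin} with $\dt u$, we get
\[
\|\dt u\|_2^2+\frac{\mathrm d}{\mathrm dt}\int\kappa(a)\Psi\le C\|\dt a\|_2\|\eps\|_2+C\|\dt u\|_2 .
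\]
Integration in time completes the proof.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:stability}]
We now attach the index $N$ to the approximate solutions. The functions $h_N$ are bounded in $\rL^\infty\rW^{1,4}\cap\rH^1\rL^2$, and hence uniformly H\"older continuous on $[0,T_N]\times G$. Along a subsequence, we therefore have $T_N\to T_\infty>0$.

Let $T'<T_\infty$. By Lemma~\ref{lem:uniform} and the Aubin--Lions lemma, a further subsequence has the following properties on $[0,T']$. It converges weakly-$*$ in $\E_{T'}$ to some $(u,h,a)$. Moreover, $u_N\to u$ in $\rC([0,T'];\rL^4)$, $h_N\to h$ uniformly, and $(h_N,a_N)\to(h,a)$ in $\rL^2\rH^1$. Finally, $n_N\to n$ weakly-$*$ in $\rL^\infty$ and $\xi_N\to\xi$ weakly in $\rL^2\rL^2$. This suffices to obtain \eqref{eq:mom2}, the two balance laws, the constraints on $a$ and $\xi$, and the initial conditions.

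It remains to identify $n$. We test \eqref{eq:galerkin} with $u_N$ and \eqref{eq:mom2} with $u$. Apart from the one displayed below, every term is a product of a weakly and a strongly convergent factor. Hence
\[
\iint\kappa(a_N)\langle n_N,\eps(u_N)\rangle\to\iint\kappa(a)\langle n,\eps(u)\rangle .
\]
For a symmetric matrix field $\alpha\in\rL^2\rL^2$, convexity gives
\[
\iint\kappa(a_N)\bigl(\Phi_{\delta_N}(\alpha)-\Phi_{\delta_N}(\eps(u_N))-\langle n_N,\alpha-\eps(u_N)\rangle\bigr)\ge0 .
\]
By \eqref{eq:law}, the strong convergence of $\kappa(a_N)$ in $\rL^2\rL^2$ and weak lower semicontinuity, the same inequality holds for $a$, $\Phi_\delta$, $n$ and $\eps(u)$. Choosing $\alpha$ constant on an arbitrary measurable set and equal to $\eps(u)$ elsewhere, we find $n\in\partial\Phi_\delta(\eps(u))$ almost everywhere.

Thus $(u,h,a)$ is a strong solution on $[0,T']$, and Proposition~\ref{prop:thickness} yields $M^{-1}\le h\le M$. Take $T'$ sufficiently close to $T_\infty$. Uniform convergence and uniform H\"older continuity then imply $(2M)^{-1}<h_N(T_N)<2M$ for all large $N$ in the subsequence. For these $N$, we must have $T_N=T$. Repeating the passage to the limit on $[0,T]$, we obtain a strong solution with the bounds of Theorem~\ref{thm:main}.

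Uniqueness follows from Proposition~\ref{prop:stability}. Every strong solution therefore obeys these bounds, so the constants in Proposition~\ref{prop:stability} are admissible. This proves Theorem~\ref{thm:stability}.
\end{proof}

\section{The Role of Momentum Advection}\label{sec:advection}

A bounded stress cannot balance the momentum flux in a strong shock. For scalar equations, this mechanism was studied by Goodman, Kurganov and Rosenau \cite{GKR}.

\begin{proof}[Proof of Proposition~\ref{prop:advection}]
Fix an odd function $V\in\rC_c^\infty(-1,1)$ with $\int_0^1V(s)(1-s)\dd s=1$. Let $u_0=(-AV(x_1/L),0)$, extended periodically from $|x_1|\le1/2$. The numbers $A>0$ and $L\in(0,1/2)$ will be chosen such that $\|u_0\|_2\le1$. All constants below are independent of $A$ and $L$.

Suppose that there is exactly one strong solution on $[0,1]$. The system and the data are invariant under translations in $x_2$ and under both coordinate reflections. Hence $u=(v,0)$, where $v$, $h$ and $a$ depend only on $t$ and $x=x_1$, and $v$ is odd in $x$. Since $\int v^2\partial_xv=0$, Lemma~\ref{lem:basic} remains valid. As $u$ does not depend on $x_2$, we have $\mathcal M(1)\le C\sup_t\|u\|_2^2\le C$. The proof of Proposition~\ref{prop:thickness} then gives $1/h\le C$.

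Averaging the momentum equation over $x_2$, we obtain
\[
\dt v+v\partial_xv=\partial_x\Theta+\Theta\,\partial_x\ell-\frac{c_\ocn}{\rho h}|v|v,\qquad|\Theta|\le C,
\]
where $\Theta$ is the average of $(\bS\Gamma)_{11}$. This equation shows that $\Theta(t)\in\rH^1$ for almost all $t$. Let $I(t)=-\int_0^Lv\,(1-x/L)\dd x$, so that $I^2\le\frac L3\int_0^Lv^2$. Since $v(t,0)=0$, integration by parts gives, for small $L$,
\begin{align*}
\frac{\mathrm dI}{\mathrm dt}&\ge\Bigl(\frac1{2L}-C\Bigr)\int_0^Lv^2\dd x-C-CL^{1/2}\|\nabla\ell\|_2\\
&\ge\frac{I^2}{2L^2}-C-CL^{1/2}\|\nabla\ell\|_2 .
\end{align*}
We have $I(0)=AL$. By Lemma~\ref{lem:basic}, there is thus a constant $C_3$ such that
\[
I(t)\ge(A-C_3)L+\frac1{2L^2}\int_0^tI^2\dd s\qquad\text{for }t\le L .
\]
Take $A=C_3+4$, and then $L$ so small that the above holds and $\|u_0\|_2\le1$. The right-hand side $J(t)$ satisfies $J(0)=4L$ and $J'\ge J^2/(2L^2)$. It therefore becomes infinite no later than $t=L/2$. This contradicts the boundedness of $\|u\|_2$.
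\end{proof}

\end{document}
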